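# Exact solutions and breaking criteria in contour dynamics of two-dimensional dark solitons

Claude

*Autonomous unpublished manuscript*

**Abstract.** The equations of contour dynamics of dark solitons are reduced, for a general nonlinearity, to one linear equation, which in a Kerr medium is the Helmholtz equation. This gives the self-similar solution for every value of its parameter and a necessary and sufficient condition for a closed soliton to stay smooth and convex forever. All such solitons that exist for both positive and negative times are classified. A sharp bound is found for the time during which a periodically bent soliton remains a smooth graph.

## I. Introduction

Dark solitons are among the basic excitations of defocusing optical media and Bose–Einstein condensates. In two dimensions a straight dark soliton is unstable against long-wave bending [1,2], and both stripes [3] and rings [4] are observed to decay into vortices. Linear theory gives the initial growth rate of the bending. It does not tell when a given soliton will break, or whether it will break at all.

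A thin soliton can be treated as a moving curve [5]. Mironov *et al.* [6,7] derived a closed system for the curvature and normal velocity of this curve from the Gross–Pitaevskii equation, and Kamchatnov [8] extended it to a general nonlinearity. Related filament equations were studied in Ref. [9]. The explicit solutions known to us are the straight line and the circular ring [7,10,11]. There is also a self-similar spiral depending on a parameter $A$ [6–8]. It was found in Ref. [8] analytically in the leading order for $A\ll1$, and otherwise only numerically.

Our starting tool, the hodograph transform, is classical in gas dynamics. Zhdanov and Trubnikov applied it to long-wave instabilities, including those of Korteweg–de Vries solitons [12], and it was recently used for sine-Gordon instability fronts [13]. Explicit solutions for modulated Kadomtsev–Petviashvili solitons were obtained in Ref. [14]. The surface swept by a contour in space-time is akin to the anisotropic minimal surfaces of Refs. [15,16], and we borrow the support function from surface theory.

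In this paper we study the contour equations for the generalized nonlinear Schrödinger equation
$$i\psi_t+\tfrac12(\psi_{xx}+\psi_{yy})-f(|\psi|^2)\psi=0 \tag{1}$$
with no smallness assumption on the bending. We linearize them exactly and find the spiral for all $A$. We then construct an infinite set of integrals of motion which decide whether a closed soliton survives, and we bound the lifetime of a periodic one. All statements concern the contour equations, whose validity as an approximation to Eq. (1) is taken from Refs. [6–8].

## II. Equations of contour dynamics

The nonlinearity enters only through the energy $\varepsilon(v)$ per unit length of a straight soliton with velocity $v$; see Ref. [8] for its expression in terms of $f$. Let $c_0$ be the sound velocity. We assume that for $|v|<c_0$ the function $\varepsilon$ is smooth, even and positive and the mass $m_s=v^{-1}d\varepsilon/dv$ is negative, and that $\varepsilon\to0$ as $|v|\to c_0$. We put
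$$a^2=-\varepsilon/m_s,\qquad \lambda=\varepsilon a. \tag{2}$$
For the Kerr nonlinearity $f(\rho)=\rho$ with unit background density,
$$c_0=1,\qquad \varepsilon=\tfrac43(1-v^2)^{3/2},\qquad a^2=\tfrac13(1-v^2). \tag{3}$$

Let the contour $z=x+iy$ have arc length $s$, unit normal $e^{i\theta}$, unit tangent $ie^{i\theta}$, normal velocity $v$ and curvature $\kappa=-\theta_s$. The equations of Refs. [6–8] are
$$\frac{d\kappa}{dt}=v_{ss}+\kappa^2v,\qquad \frac{dv}{dt}=-a^2\kappa, \tag{4}$$
where $d/dt$ is taken along the normal trajectories. The first one is a kinematic identity. A length element changes at the relative rate $-\kappa v$, so the second one implies that $d\sigma=\varepsilon\,ds$ is conserved. Labelling the trajectories by $\sigma$, we have
$$z_t=ve^{i\theta},\qquad z_\sigma=ie^{i\theta}/\varepsilon, \tag{5}$$
and Eqs. (4) are equivalent to $\theta_t=-\varepsilon v_\sigma$, $v_t=\varepsilon a^2\theta_\sigma$.

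It is convenient to replace $v$ by
$$q=\int_0^v\frac{dv}{\varepsilon a^2},\qquad\text{for which}\qquad d(1/\varepsilon)=v\,dq,\quad \lambda^2dq=\varepsilon\,dv. \tag{6}$$
The first relation shows that $q$ runs over the whole real axis and that $|q|\varepsilon$ is bounded. The second then gives $\int(1+|q|)\lambda^2dq<\infty$. The system becomes
$$q_t=\theta_\sigma,\qquad \theta_t=-\lambda^2(q)\,q_\sigma. \tag{7}$$
By a solution we always mean a smooth one with $|v|<c_0$.

System (7) is elliptic. Its solutions are uniquely determined by their initial data, by Carleman's theorem [17] applied to the difference of two of them. The function $w=\theta+iu$, with $u=\int_0^q\lambda\,dq$, satisfies $w_t=i\lambda w_\sigma$. It is therefore holomorphic in isothermal coordinates of the metric $d\sigma^2+\lambda^2dt^2$. Unless it is constant, it has isolated critical points and obeys the argument principle. We also use the maximum principle, the Hopf boundary lemma and boundary regularity for linear elliptic equations [18].

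For any function $\Psi(\theta,q)$, Eqs. (7) give
$$\Psi_t=\Psi_q\theta_\sigma-\lambda^2\Psi_\theta q_\sigma,\qquad \lambda^2\Psi_\sigma=\lambda^2\Psi_\theta q_t-\Psi_q\theta_t .$$
One more differentiation yields the identity
$$\Psi_{tt}+(\lambda^2\Psi_\sigma)_\sigma=(\theta_\sigma^2+\lambda^2q_\sigma^2)(\Psi_{qq}+\lambda^2\Psi_{\theta\theta}). \tag{8}$$

## III. Hodograph transform

Away from the critical points of $w$ we take $\theta$ and $q$ as independent variables. Equations (7) turn into
$$\sigma_\theta=t_q,\qquad \sigma_q=-\lambda^2t_\theta, \tag{9}$$
so that
$$t_{qq}+\lambda^2(q)\,t_{\theta\theta}=0. \tag{10}$$
Conversely, a solution of Eq. (10) with nonvanishing gradient defines locally a solution of Eqs. (7). Inverting the Jacobi matrix, we find
$$\kappa=-\frac{t_v}{a^2t_v^2+t_\theta^2},\qquad v_s=-\frac{t_\theta}{a^2t_v^2+t_\theta^2}. \tag{11}$$

The contour itself can be recovered without integration. Let $h=\mathrm{Re}(ze^{-i\theta})-vt$. By Eqs. (5), $dh=\mathrm{Im}(ze^{-i\theta})\,d\theta-t\,dv$, and hence
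$$t=-h_v,\qquad z=e^{i\theta}(h-vh_v+ih_\theta). \tag{12}$$
For any $h(\theta,v)$ these formulas reproduce Eqs. (5) with $d\sigma=\varepsilon[dh_\theta+(h-vh_v)d\theta]$. The second equation (9) then holds identically, and the first one becomes
$$a^2h_{vv}-vh_v+h+h_{\theta\theta}=0. \tag{13}$$

Thus *Eqs. (12) and (13) give the general solution of the contour equations away from critical points of $w$.* In the Kerr case we substitute $v=\sin\phi$ and $h=H/\cos\phi$, and Eq. (13) acquires constant coefficients:
$$H_{\phi\phi}+3H_{\theta\theta}+4H=0,\qquad |\phi|<\pi/2. \tag{14}$$

## IV. Self-similar solution

For $A>0$ we take $h=e^{-\theta/A}G(v)$, where
$$a^2G_{vv}-vG_v+(1+A^{-2})G=0,\qquad G(0)=0,\quad G_v(0)=1. \tag{15}$$
Then $t=-e^{-\theta/A}F$ with $F=G_v$, and Eq. (10) gives
$$F_{qq}+A^{-2}\lambda^2F=0,\qquad F(0)=1,\quad F_q(0)=0 .$$
As long as $F$ is positive it is strictly concave in $q$. It therefore has a first zero at a finite $q>0$, that is, at some $v=V_m<c_0$. By Sturm's comparison theorem $V_m$ increases strictly with $A$ and tends to zero as $A\to0$. As $A\to\infty$ we have $F\to1$ locally uniformly, so $V_m\to c_0$.

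Eliminating $\theta$ from Eqs. (12), we get the contour at any $t<0$:
$$z=\left(\frac{|t|}{F(v)}\right)^{1-iA}\left[\left(1-\frac iA\right)G(v)-vF(v)\right],\qquad |v|<V_m. \tag{16}$$
With $\Phi=-Aa^2F_v/F$, Eqs. (11) give
$$tv_s=\frac{Aa^2}{a^2+\Phi^2},\qquad t\kappa=\frac{A\Phi}{a^2+\Phi^2}. \tag{17}$$
We count $s$ from the point $v=0$, which rests at $z=0$. Then $v=V(\zeta)$ and $\kappa=K(\zeta)/t$, with $\zeta=s/t$, $V(0)=0$ and $V'(0)=A$. These are the conditions which define the solution of Ref. [8], and $\Phi$ is the function introduced there.

The zero of $F$ is simple, so $\zeta\to\infty$ as $v\to V_m$, and $V_m$ is the limiting velocity. According to Eq. (16), the contour rotates while it shrinks. At $t=0$ it becomes a pair of logarithmic spirals with normal velocities $\pm V_m$.

In the Kerr case Eq. (14) gives, with $\omega=\sqrt{4+3/A^2}$,
$$G=\frac{\sin\omega\phi}{\omega\cos\phi},\qquad F=\frac{\omega\cos\omega\phi\cos\phi+\sin\omega\phi\sin\phi}{\omega\cos^3\phi}. \tag{18}$$
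The numerator of $F$ has the derivative $-(\omega^2-1)\sin\omega\phi\cos\phi$, so it vanishes exactly once for $0<\phi<\pi/\omega$. Hence *the contour (16) is elementary for every $A$, and*
$$V_m=\sin\phi_m,\qquad \tan\omega\phi_m\,\tan\phi_m=-\omega,\qquad \frac\pi2<\omega\phi_m<\pi. \tag{19}$$
Expansion of this equation gives
$$V_m=\frac{\pi A}{2\sqrt3}\left[1-\left(\frac13+\frac{\pi^2}{72}\right)A^2+O(A^4)\right]\quad(A\to0),$$
$$(1-V_m^2)^{3/2}\simeq\frac{3\pi}{16A^2}\quad(A\to\infty).$$
The leading term for small $A$ is the result of Ref. [8]. For the value $A=1/2$, used for the contours plotted there, the solution is polynomial: $G=v-2v^3$, $F=1-6v^2$ and $V_m=1/\sqrt6$.

## V. Integrals of motion

Separation of variables in Eq. (10) leads to
$$R''=k^2\lambda^2R, \tag{20}$$
where primes from now on denote $d/dq$. Since $\int(1+|q|)\lambda^2dq$ converges, the Volterra equation
$$R_k(q)=1+k^2\int_q^\infty(p-q)\lambda^2(p)R_k(p)\,dp$$
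has a unique solution for each real $k$. For $k\ne0$ it is convex and decreasing, with $R_k\to1$ and $qR_k'\to0$ as $q\to\infty$.

Let $S_k(q)$ be the multiple of $R_k(-q)$ for which
$$R_kS_k'-R_k'S_k=1. \tag{21}$$
Both terms on the left are positive. Hence $0<S_k'<1/R_k$ and $0<S_k<1/|R_k'|$. It follows that $S_k'\to1$ as $q\to\infty$, while $S_k'\to0$ as $q\to-\infty$.

If $\lambda\ge\lambda_*$ on $[q,q+1]$, comparison with a constant coefficient gives
$$R_k\ge\cosh k\lambda_*,\qquad |R_k'|/R_k\ge k\lambda_*\tanh k\lambda_* .$$
Therefore $S_k$ and $S_k'$ decay exponentially as $|k|\to\infty$, and $R_kS_k=O(1/|k|)$, locally uniformly in $q$. For $k=0$ we put $R_0=1$ and $S_0=q$.

In the Kerr case let $v=\cos\chi$ and $\nu=\sqrt{3k^2-4}$. The solution $H=e^{ik\theta}\sinh\nu\chi$ of Eq. (14) gives
$$R_k=\frac{\nu\cosh\nu\chi\sin\chi-\sinh\nu\chi\cos\chi}{(k^2-1)\,\nu\sin^3\chi},$$
where $k=1$ is understood as a limit. In particular,
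$$R_k(0)=\frac{\cosh(\pi\nu/2)}{k^2-1},\qquad R_k(0)S_k(0)=\frac{3\nu\coth(\pi\nu/2)}{8(k^2-1)}. \tag{22}$$

Now consider a closed contour of energy $E$, along which $\theta$ increases by $2\pi$, so that $v>0$ means outward motion. By Eqs. (7) and (20), the form
$$e^{-in\theta}\left[R_n\,d\sigma+(i/n)R_n'\,dt\right]$$
is closed for each integer $n\ne0$. Hence *the quantities*
$$I_n=\oint e^{-in\theta}R_n(q)\,d\sigma,\qquad n\in\mathbb Z, \tag{23}$$
*are integrals of motion*, with $I_0=E$. Where $t$ is a single-valued function of $\theta$ and $q$, the same form can be integrated over a circle $q=\text{const}$. By Eqs. (9) this gives
$$I_n=R_n\hat t_n'-R_n'\hat t_n,\qquad \hat t_n(q)=\int_0^{2\pi}e^{-in\theta}t\,d\theta. \tag{24}$$

With a positive measure $\mu$ on the circle, whose Fourier coefficients are $\mu_n=\int e^{-in\theta}d\mu$, we associate the solution
$$P\mu(\theta,q)=\frac1{2\pi}\sum_n\mu_nS_n(q)e^{in\theta} \tag{25}$$
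of Eq. (10). We need two of its properties.

First, $(P\mu)_q\ge0$. For any solution of Eq. (10) the derivative $e=t_q$ satisfies
$$(\lambda^{-2}e_q)_q+e_{\theta\theta}=0 \tag{26}$$
and obeys the maximum principle. If the density of $\mu$ is a trigonometric polynomial, then $(P\mu)_q$ tends to this density as $q\to\infty$ and to $\mu_0/2\pi$ as $q\to-\infty$, so it is nonnegative. The general case follows by taking Fejér means.

Second, let $t$ be a $2\pi$-periodic solution of Eq. (10) for large $q$, whose constants (24) equal $\mu_n$. Then $t-P\mu=\sum B_nR_n(q)e^{in\theta}$ with some constants $B_n$. This series and its $q$-derivative converge absolutely at a fixed $q$, because they represent smooth functions. Both $R_n$ and $|R_n'|$ are nonincreasing, and $R_n'\to0$. Therefore, uniformly in $\theta$,
$$t-P\mu=O(1),\qquad (t-P\mu)_q\to0\qquad(q\to\infty). \tag{27}$$

We call a positive measure *admissible* if $P\mu\to\infty$ as $q\to\infty$ for every $\theta$. By Dini's theorem the divergence is then uniform. Since $P(d\theta)=q$, every measure with a density bounded below by a positive constant is admissible.

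## VI. Survival of closed solitons

We say that a closed contour *survives* if the solution exists for all $t\ge0$ and the oscillation of $\theta-2\pi\sigma/E$ along the contour stays bounded. The last condition only excludes coiling into spirals with an unbounded number of turns. It holds automatically for convex or star-shaped contours. A contour is called strictly convex if $\theta_\sigma>0$. We shall establish the following criterion.

*If a closed contour survives, then $v\to c_0$ uniformly along it, and the integrals $I_n$ are the Fourier coefficients of an admissible measure $\mu^+$. This measure is the limiting distribution of energy over the directions of the normal. Conversely, if the initial contour is strictly convex and its integrals $I_n$ are the Fourier coefficients of an admissible measure, then it survives and remains strictly convex.*

We begin with necessity. By Eq. (8), $q$ satisfies $q_{tt}+(\lambda^2q_\sigma)_\sigma=0$. So does every linear function of $t$, and the maximum principle shows that $m(t)=\min_\sigma q$ is concave. Moreover $\frac{d}{dt}\oint q\,d\sigma=2\pi$, so that $\max_\sigma q\to\infty$.

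To see that $m\to\infty$ as well, we use a differential inequality of the type introduced by Levine [19]. Fix $N$, and let $X(q)$ be a smooth nondecreasing function equal to $0$ for $q\le N$ and to $1$ for $q\ge N+1$. Put
$$Y=\oint X\theta_\sigma\,d\sigma,\qquad Z=\oint X'|q_\sigma|\,d\sigma .$$
Equations (7) and the Cauchy inequality give
$$\frac{dY}{dt}=\oint X'(\theta_\sigma^2+\lambda^2q_\sigma^2)\,d\sigma\ge\frac{Z^2}{M},\qquad M=E\max\frac{X'}{\lambda^2}.$$
If $\Theta$ bounds the oscillation of $\theta-2\pi\sigma/E$, integration by parts gives $Y\le2\pi+\Theta Z$. Were $Y$ ever larger than $2\pi$, it would obey
$$\frac{dY}{dt}\ge\frac{(Y-2\pi)^2}{M\Theta^2}$$
and become infinite in a finite time. Thus $Y\le2\pi$ and $\int_0^\infty Z^2dt<\infty$.

Consequently there are arbitrarily late moments at which $Z<1$ and $\max_\sigma q>N+1$. At these moments $m>N$, since otherwise $X$ would vary by $1$ along the contour. As $N$ is arbitrary and $m$ is concave, $m$ is nondecreasing and tends to infinity. This means that $v\to c_0$ uniformly.

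Since $R_n\to1$, Eq. (23) now gives $\oint e^{-in\theta}d\sigma\to I_n$. Hence the angular distribution of energy converges weakly to a positive measure with $\mu_n^+=I_n$.

It remains to check that $\mu^+$ is admissible. Take a point of the cylinder $(\theta\bmod2\pi,\,q)$ lying above the image of the initial contour. The image of a sufficiently late contour lies above this point, and both images go once around the cylinder. By the argument principle for $e^{iw}$, the point has exactly one preimage, which is not critical. So $t$ is a smooth function of $(\theta,q)$ for large $q$. It tends to infinity with $q$, because $q$ is bounded on bounded time intervals. By Eqs. (24) and (27), $P\mu^+\to\infty$ too.

We turn to sufficiency. A strictly convex initial contour is described by smooth functions $q=q_0(\theta)$ and $d\sigma=e_0(\theta)d\theta$, with $e_0>0$. We define $\tau(\theta,q)$ by its Fourier coefficients,
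$$\hat\tau_n(q)=I_nS_n(q)-\int_0^{2\pi}e^{-in\theta}R_n(q_>)S_n(q_<)\,e_0(\theta)\,d\theta, \tag{28}$$
where $q_>$ and $q_<$ are the larger and the smaller of $q$ and $q_0(\theta)$. The $I_n$ are bounded and $R_nS_n=O(1/|n|)$, so the series converges in $L^2_{\rm loc}$. By Eq. (21),
$$\tau_{qq}+\lambda^2\tau_{\theta\theta}=e_0(\theta)\,\delta(q-q_0(\theta)). \tag{29}$$

For $q<\min q_0$ the two terms in Eq. (28) cancel by the definition of $I_n$. By unique continuation [17], $\tau=0$ everywhere below the curve $q=q_0(\theta)$. The source in Eq. (29) belongs to $H^{-1}_{\rm loc}$, so $\tau\in H^1_{\rm loc}$. Hence $\tau$ vanishes on the curve and is smooth up to it from above. The jump condition for Eq. (29) then reads
$$\left[1+\lambda^2(dq_0/d\theta)^2\right]\tau_q=e_0 . \tag{30}$$
By Eqs. (9), the left-hand side is $d\sigma/d\theta$ along the curve. Thus $t=\tau$ has the prescribed initial data.

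On the initial curve $\tau_q>0$ by Eq. (30). For large $q$ the constants (24) of $\tau$ equal $I_n$. Then Eq. (27) and the inequality $(P\mu^+)_q\ge0$ show that $\tau\to\infty$ and $\liminf\tau_q\ge0$, uniformly in $\theta$. The maximum principle for Eq. (26) gives $\tau_q>0$ everywhere above the curve.

Each level line $\tau=t\ge0$ is therefore a smooth graph over $\theta$. Along it
$$d\sigma/d\theta=\left[1+\lambda^2(dq/d\theta)^2\right]\tau_q>0,$$
and $\sigma$ increases by $E$ in one circuit. The inverse map is a solution of Eqs. (7) for all $t\ge0$, with $\theta_\sigma>0$. The contour stays closed because $z_t$ is periodic. This proves the criterion, and Eq. (28) gives the surviving solution explicitly.

In particular, a contour with $|I_n|>E$ for some $n$ cannot survive. If the initial velocity is uniform, convexity need not be assumed separately. For a surviving contour $m(t)$ is nondecreasing, so the Hopf lemma forces $\theta_\sigma=q_t>0$ at $t=0$.

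The same arguments describe all contours which survive in both directions of time. Equations (7) are invariant under $(t,q)\to(-t,-q)$. So there is a second admissible measure $\mu^-$, the angular distribution of energy at $t\to-\infty$, where $v\to-c_0$. By the argument principle the hodograph map now covers the whole cylinder exactly once. Equation (24) and its time-reversed form fix all Fourier coefficients of $t$, apart from a constant:
$$t=P\mu^+(\theta,q)-P\mu^-(\theta,-q)-\frac{Eq}{2\pi}+\text{const}. \tag{31}$$

Conversely, take any two admissible measures of equal mass $E$. Then the function (31) tends to $\pm\infty$ as $q\to\pm\infty$. For Fejér means of $\mu^\pm$, the derivative $t_q$ tends to their densities at the two ends of the cylinder. Hence $t_q\ge0$ in general, and $t_q>0$ by the strong maximum principle. As before, we get a solution of Eqs. (7) for all $t$, with $\theta_\sigma>0$.

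The contour is closed if and only if $\oint e^{-i\theta}d\sigma/\varepsilon=0$. By Eqs. (6), $(1/\varepsilon)''=\varepsilon a^2=\lambda^2/\varepsilon$. Thus $1/\varepsilon$ is an even solution of Eq. (20) with $k=1$, and it is proportional to $R_1(q)+R_1(-q)$. The closure integral is therefore proportional to $\mu_1^++\mu_1^-$. We arrive at the following classification.

*Up to translations in space and time, the closed contours which survive for both $t\to\infty$ and $t\to-\infty$ are in one-to-one correspondence with the pairs of admissible measures satisfying*
$$\int d\mu^+=\int d\mu^-,\qquad \int e^{i\theta}d\mu^+=-\int e^{i\theta}d\mu^- . \tag{32}$$
*They are given by Eq. (31) and are strictly convex at all times.*

Conditions (32) express conservation of energy and momentum. Apart from them and admissibility, the incoming and outgoing distributions are independent. The circular ring corresponds to uniform $\mu^\pm$. The convexity statement is an analog of Shiffman's theorem on plane sections of minimal annuli [20].

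## VII. Breaking of a deformed ring

Consider an initially black contour ($v=0$) with the radius of curvature $r_0(1-b\cos n\theta)$, where $n\ge2$ and $0<b<1$. Let $\varepsilon_0=\varepsilon(0)$. The solution of Eq. (10) with these data is
$$t=\varepsilon_0r_0\left[q-b\,U(q)\cos n\theta\right], \tag{33}$$
where $U$ solves Eq. (20) with $k=n$, $U(0)=0$ and $U'(0)=1$. The derivative $U'$ increases for $q>0$, and the Wronskian of $U$ and $R_n$ shows that $U'(\infty)=R_n(0)$. The outgoing distribution has the density $\varepsilon_0r_0[1-bR_n(0)\cos n\theta]$. So the ring survives if $bR_n(0)<1$.

If $bR_n(0)>1$, there is a unique $q_c>0$ with $bU'(q_c)=1$. Put
$$t_c=\varepsilon_0r_0\left[q_c-bU(q_c)\right]. \tag{34}$$
We have $t_q>0$ for $0\le q<q_c$, and $t\ge t_c$ on the line $q=q_c$. Hence the contour is smooth and convex for $0\le t<t_c$.

At the points where $\cos n\theta=1$, Eq. (11) gives $|\kappa|=\varepsilon/t_q$. As $q\to q_c$,
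$$t_q^2\simeq2|t_{qq}|(t_c-t),\qquad |t_{qq}|=\varepsilon_0r_0\,b\,n^2\lambda^2U .$$
Therefore *the soliton breaks at the moment $t_c$, with*
$$|\kappa|\simeq\frac{1}{n\,a(q_c)\sqrt{2\varepsilon_0r_0\,b\,U(q_c)\,(t_c-t)}}. \tag{35}$$
Its velocity remains below $c_0$. This is the square-root law of an elliptic umbilic catastrophe (cf. Ref. [21]), and it differs from the law $\kappa\propto1/|t|$ of the self-similar solution.

In the Kerr case let the initial support function be $r_0(1+\delta\cos n\theta)$, so that $b=(n^2-1)\delta$. Then
$$H=r_0(\cos2\phi+\delta\cosh\nu\phi\,\cos n\theta),\qquad \nu=\sqrt{3n^2-4}.$$
By Eq. (22), the threshold between survival and breaking is
$$\delta_n=\frac{1}{\cosh\left(\frac\pi2\sqrt{3n^2-4}\right)}. \tag{36}$$
For example, $\delta_2\approx0.0235$ and $\delta_3\approx0.0011$. Above the threshold the breaking time is
$$t_c=\frac{r_0}{\cos^3\phi}\left[\sin\phi\,(3-2\sin^2\phi)-\delta\,(\nu\cos\phi\sinh\nu\phi+\sin\phi\cosh\nu\phi)\right],$$
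where $\phi$ is the unique root in $(0,\pi/2)$ of
$$\left[(n^2-1)\cos^2\phi+\sin^2\phi\right]\cosh\nu\phi+\nu\sin\phi\cos\phi\sinh\nu\phi=1/\delta .$$

## VIII. Lifetime of a periodically bent soliton

Now let $\theta$ and $v$ be periodic in $\sigma$, with the energy $E$ per period. At $t=0$ let the velocity be uniform, $q=q_0$, and let $\theta$ range over $[-\theta_0,\theta_0]$ with $\theta_0>0$. The bending is otherwise arbitrary. Its hodograph image is the slit $|\theta|\le\theta_0$, $q=q_0$.

Fix $\Theta>\theta_0$ and suppose that the solution exists with $|\theta|<\Theta$ for $0\le t<T$. For $\Theta=\pi/2$ this means that the soliton remains a smooth graph. We introduce the capacity
$$C=\inf\iint(\varphi_q^2+\lambda^2\varphi_\theta^2)\,d\theta\,dq, \tag{37}$$
where $\varphi$ is smooth, equals $1$ on the slit, and has compact support in the strip $|\theta|<\Theta$. We shall show that
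$$T\le E/C, \tag{38}$$
*and that for any given $E$, $q_0$, $\theta_0$ and $\Theta$ this bound cannot be improved.* The argument is modelled on the capacity inequality for quasiregular maps [22].

Take $T_1<T$, and choose $L$ such that $|q|<L$ for $t\le T_1$. Let $\Psi$ solve Eq. (10) in the rectangle $|\theta|<\Theta$, $|q|<L$ outside the slit, with $\Psi=0$ on the slit and $\Psi=1$ on the outer boundary. Its Dirichlet integral $C_L$ decreases to $C$ as $L\to\infty$. It equals the flux through the two sides of the slit,
$$C_L=\int_{-\theta_0}^{\theta_0}\left(|\Psi_q^+|+|\Psi_q^-|\right)d\theta .$$

As a function of $\sigma$ and $t$, $\Psi$ is continuous, vanishes at $t=0$ and does not exceed $1$. By Eq. (8), it satisfies $\Psi_{tt}+(\lambda^2\Psi_\sigma)_\sigma=0$ wherever it is positive. The maximum principle gives $\Psi\le t/T_1$.

At $t=0$ we have $\theta_t=0$ and $q_t=\theta_\sigma$. Hence $|\Psi_q^\pm\theta_\sigma|\le1/T_1$ wherever $\pm\theta_\sigma>0$. Within one period the slit is traversed in both directions. Integration over $\sigma$ therefore gives $C_L\le E/T_1$, which proves Eq. (38).

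To prove sharpness we take $t=(E/C_L)\Psi$. By the maximum principle the sets $\Psi<c$ and $\Psi>c$ are connected. In the plane this excludes saddle points, so $\nabla t\ne0$.

In the variables $(\theta,u)$, Eq. (10) has the conformally invariant form $\nabla\cdot(\lambda\nabla t)=0$. The substitution $w=iu(q_0)+\theta_0\cos(\xi+i\eta)$, $\eta>0$, unfolds the slit into the circle $\eta=0$. There $t$ is smooth, and $t_\eta>0$ by the Hopf lemma. Thus $\sigma$ and $t$ are smooth coordinates up to $t=0$, and $\sigma$ has the period $E$. We have obtained a solution with initial data of the required kind which stays in the strip for all $t<E/C_L$. Letting $L\to\infty$ proves the claim.

An explicit bound follows by expanding the even part of $\varphi$ as $\sum\varphi_k(q)\cos k\theta$, with $k=(j+\frac12)\pi/\Theta$ and $j=0,1,\dots$ Minimization over each half-line, together with Eq. (21), gives
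$$\int(\varphi_k'^2+k^2\lambda^2\varphi_k^2)\,dq\ge\frac{\varphi_k^2}{R_kS_k}\bigg|_{q=q_0}.$$
Averaging the condition $\varphi=1$ over the slit with the weight $\pi^{-1}(\theta_0^2-\theta^2)^{-1/2}$ gives $\sum\varphi_k(q_0)J_0(k\theta_0)=1$, where $J_0$ is the Bessel function. By the Cauchy inequality,
$$T\le\frac EC\le\frac E\Theta\sum_kR_k(q_0)S_k(q_0)J_0^2(k\theta_0)<\infty. \tag{39}$$

As an example, take a black soliton in a Kerr medium and $\Theta=\pi/2$. Let $\ell$ be the initial length of one period, so that $\Gamma=2\pi/(\sqrt3\,\ell)$ is the linear growth rate for this wavelength. By Eq. (22),
$$\Gamma T\le2\sum_{k\ \rm odd}\gamma_kJ_0^2(k\theta_0),\qquad \gamma_k=\frac{\nu\coth(\pi\nu/2)}{\sqrt3\,(k^2-1)},\qquad \nu=\sqrt{3k^2-4}.$$
Here $\gamma_1=\sqrt3\,\pi/4$, and $\gamma_k=k^{-1}+\frac13k^{-3}+O(k^{-5})$ for large $k$. We average the identity
$$\sum_{k\ \rm odd}k^{-1}\cos k(\theta-\theta')=\tfrac12\ln\left|\cot\tfrac12(\theta-\theta')\right|$$
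over $\theta$ and $\theta'$ with the same weight. For $\theta_0\to0$ this gives
$$\Gamma T\le\ln\frac4{\theta_0}+2\sum_{k\ \rm odd}\left(\gamma_k-\frac1k\right)+o(1)\approx\ln\frac{8.5}{\theta_0}. \tag{40}$$
By this time the soliton has either overturned or ceased to be a smooth contour with $|v|<c_0$, whatever its initial profile.

## IX. Conclusion

The contour dynamics of dark solitons reduces to a linear problem for every nonlinearity satisfying the assumptions of Sec. II. The self-similar spiral is given by Eq. (16) for all $A$, and it is elementary in a Kerr medium. The survival of a closed convex soliton is decided by the integrals (23), computed from its initial state. The solitons that survive in both directions of time form the infinite-dimensional family (31), and a periodically bent soliton obeys the sharp bound (38).

Two limitations should be kept in mind. First, when the survival criterion fails, we have shown in general only that the solution ceases to exist or coils without bound. Actual divergence of the curvature was established for the deformed ring. Second, the contour equations neglect the soliton's width, which cuts off the instability at short wavelengths. The thresholds (36) should therefore be applied to Eq. (1) only when $r_0/n$ is large compared with this width. The formation of vortices after breaking lies outside the present theory.
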